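\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{deft}{Definition}[section]
\newtheorem{rek}{Remark}[section]
\newtheorem{exam}{Example}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\wh}{\widehat}

\title{Unavoidable Limit Key Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction.}

Key polynomials go back to MacLane \cite{ML}, who described the extensions of a discrete rank 1 valuation from a field $K$ to $K[x]$ by sequences of polynomials. When the valuation is not discrete, a sequence may not suffice. Vaqui\'e \cite{V} and Herrera Govantes, Olalla Acosta and Spivakovsky \cite{HOS} continued the construction transfinitely by means of \textbf{limit key polynomials}, and Mahboub \cite{Mah} showed how to pass between their two theories. In rank 1, the index set of \cite{HOS} has order type at most $\omega$ in residue characteristic $0$, and at most $\omega\times\omega$ in residue characteristic $p>0$.

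A principal aim of this theory is local uniformization. To study a valuation of a function field $L$ by induction on the dimension, one chooses a subfield $K$ with $\operatorname{trdeg}(L/K)=1$ and an element $x$ transcendental over $K$, and one passes from $K$ to $K(x)$ using key polynomials. The difficulty lies in the limit key polynomials, which carry the defect (see \cite{V1} and \cite{SS}).

However, $K$ and $x$ are not part of the data. One is free to blow up, to change coordinates, and for many purposes to replace $L$ by a finite extension. Can this freedom be used to remove the limit key polynomials, or at least to make their number finite?

The earlier examples known to us concern a fixed pair $(K,x)$. An example of a limit key polynomial appears in \cite{V}. Mahboub \cite[\S5]{Mah} gives one for valuations centered in noetherian local rings; it disappears after a change of $x$ (Example \ref{ex1} below). The result closest to ours is that of Alberich-Carrami\~nana, Gu\`ardia, Nart and Ro\'e \cite{AGNR}, who construct, over one particular field $K$, a valuation of $K[x]$ with infinitely many limit key polynomials.

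In this paper we show that the answer to the question is negative in every dimension $n\ge3$, in both positive and mixed characteristic. Let $R$ be the local ring at a closed point of a scheme which is smooth over a perfect field $k$ of characteristic $p>0$, or smooth over $\Z$, in which case we put $k=\Q$. Assume that $\dim R\ge 3$. We construct an explicit rank 1 valuation $\mu$ dominating $R$ with the following properties, proved in \S\ref{main}. Take \emph{any} finite extension $L$ of the fraction field of $R$, \emph{any} extension of $\mu$ to $L$, \emph{any} field $k\subset K\subset L$ with $\operatorname{trdeg}(L/K)=1$, and \emph{any} $x\in L$ transcendental over $K$. Then:

\begin{enumerate}
\item For every $N$, some element algebraic over $K$ is closer to $x$ than all the elements of degree at most $N$ over $K$ (Theorem \ref{approx}).
\item Every complete system of key polynomials for $\mu$ on $K[x]$ contains infinitely many limit key polynomials. In particular, the bound $\omega\times\omega$ of \cite{HOS} is attained for all these choices at once (Theorems \ref{limit} and \ref{geom}).
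\end{enumerate}

The same holds for formal coordinates (Remark \ref{formal}). The hypotheses on the dimension and the characteristic are both needed. In dimension at most 2 the valuation of $K$ is discrete or trivial, and MacLane's theorem applies. In residue characteristic $0$ one has the bound $\omega$ quoted above.

Our valuation is not a counterexample to local uniformization. It is built from a union of regular local rings, and our results are independent of the recent work on resolution reported in \cite{PS}. What they show is that regular models do not simplify the key polynomials. An argument that describes the whole valuation through one projection must deal with infinitely many limit key polynomials, even after an alteration.

The proof does not compute any key polynomial. If their degrees were bounded, one could move the point along the fibre of the projection in such a way that the relative change of the functions is controlled by a bounded number of Taylor coefficients. We construct $\mu$ so that no such motion exists. The one deep result we use is the uniformization of one-dimensional valued fields over an algebraically closed field, due to Kuhlmann and Temkin.

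In \S\ref{key} we recall what is needed about key polynomials, and in \S\ref{val} we construct the valuation. We give examples in \S\ref{examples}.
\medskip

\noindent\textbf{Notation}: All valuations are real valued. We write $\Gamma_\nu$ and $k_\nu$ for the value group and the residue field of $\nu$. The completion of a valued field $K$ is denoted by $\wh K$; inside a complete field we identify it with the closure of $K$. A finite extension of a complete field is complete, a fact we use without further comment.

\section{Key polynomials: definitions and two lemmas.}\label{key}

Let $(K,\nu)$ be a valued field and let $\mu$ be an extension of $\nu$ to $K(x)$, where $x$ is transcendental over $K$. Let $G_\nu\subset G_\mu$ be the graded algebras of the fields $K$ and $K(x)$, and let $\operatorname{in}_\mu f$ be the initial form of $f$. Every non-zero homogeneous element of $G_\nu$ is invertible. Hence graded $G_\nu$-modules behave like vector spaces, and $G_\mu$ has dimension $(\Gamma_\mu:\Gamma_\nu)[k_\mu:k_\nu]$.

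\begin{deft}
By a \textbf{complete system of key polynomials} for $\mu$ we mean either a complete set constructed as in \cite{HOS} (see \cite[\S3]{Mah}), or the family of key polynomials of an admitted family which converges to $\mu$, in the sense of \cite{V} (see \cite[\S2]{Mah}).
\end{deft}

We use only the following two properties, which are common to both theories.

\begin{itemize}
\item[(K1)] Every non-zero $f\in K[x]$ is a finite sum of terms of value at least $\mu(f)$, each of which is an element of $K$ times a product of key polynomials.
\item[(K2)] The degrees do not decrease along the system, and for each degree that occurs there is a first key polynomial $Q$ of that degree. If $\deg Q>1$ and $Q$ is not a limit key polynomial, then $Q$ has an immediate predecessor $Q'$, and $\mu(Q'-g)\le\mu(Q')$ for all $g\in K[x]$ with $\deg g<\deg Q'$.
\end{itemize}

In the theory of \cite{HOS}, property (K1) is the definition of completeness \cite[Definition 3.1]{Mah}. In Vaqui\'e's theory it follows by expanding $f$ in powers of a key polynomial and using induction on the degree. The inequality in (K2) holds because, in degrees less than $\deg Q$, the value of a polynomial is the least value of a term of its $Q'$-expansion \cite[Definition 2.13 and Proposition 3.6]{Mah}.

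\begin{lem}\label{ordinary}
Assume that $(\Gamma_\mu:\Gamma_\nu)$ and $[k_\mu:k_\nu]$ are finite. Then, for all but finitely many of the degrees occurring in a complete system, the first polynomial of that degree is a limit key polynomial.
\end{lem}

\begin{proof}
Let $G_{<m}\subset G_\mu$ be the $G_\nu$-submodule spanned by the initial forms of the polynomials of degree less than $m$. Each of its non-zero homogeneous elements is such an initial form. For $Q$ and $Q'$ as in (K2), the element $\operatorname{in}_\mu Q'$ therefore lies in $G_{<\deg Q}$ but not in $G_{<\deg Q'}$. Since $G_\mu$ has finite dimension, the increasing sequence $(G_{<m})_m$ has only finitely many jumps.
\end{proof}

Fix an extension $v$ of $\mu$ to an algebraic closure of $K(x)$. The next lemma is a form of the known relation between key polynomials and minimal pairs \cite{Nov}.

\begin{lem}\label{roots}
For every $a$ algebraic over $K$, some polynomial of the complete system has a root $b$ with $v(x-b)\ge v(x-a)$.
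\end{lem}

\begin{proof}
Otherwise $v\bigl(\frac{a-b}{x-b}-1\bigr)>0$ for every root $b$ of every key polynomial. Then $v(Q(a)/Q(x)-1)>0$ for every key polynomial $Q$. By (K1), we obtain $v(f(a)-f(x))>v(f(x))$ for all non-zero $f\in K[x]$. This is false when $f$ is the minimal polynomial of $a$.
\end{proof}

\section{The valuation: definition and basic properties.}\label{val}

Fix a prime $p$ and an integer $n\ge2$. We treat two cases together.
\begin{itemize}
\item[(E)] $k$ is a trivially valued perfect field of characteristic $p$, and $A=k[x_1,\dots,x_n]$ is a polynomial ring.
\item[(M)] $k=\Q$ has the $p$-adic valuation, $A=\Z[x_2,\dots,x_n]$ is a polynomial ring, and $x_1=p$.
\end{itemize}
Let $F$ be the fraction field of $A$ and put $d=\operatorname{trdeg}(F/k)$. Thus $d=n$ in case (E) and $d=n-1$ in case (M).

\begin{deft}
For $j\ge1$ put $q_j=p^{3^j}$. Define $x_{n+1},x_{n+2},\dots\in F$ by
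\begin{equation}\label{rec}
x_j=x_{j+1}^{q_j}\,(1+x_{j+n}).
\end{equation}
Put $\beta_1=1$ and $\beta_{j+1}=\beta_j/q_j$.
\end{deft}

For $n=2$ this is an instance of Zariski's construction of non-discrete valuations on surfaces \cite{Z}.

Let $R_1$ be the localization of $A$ at $(x_1,\dots,x_n)$. Suppose that $R_j\subset F$ is a regular local ring with regular parameters $x_j,\dots,x_{j+n-1}$. Then
\begin{equation}\label{pres}
R_j[x_{j+n}]=R_j[X]/\bigl(x_{j+1}^{q_j}(1+X)-x_j\bigr).
\end{equation}
Its localization $R_{j+1}$ at $(x_j,\dots,x_{j+n})$ is regular, with regular parameters $x_{j+1},\dots,x_{j+n}$. The union $V=\bigcup_jR_j$ is a local domain, and every $x_j$ lies in its maximal ideal. By (\ref{rec}),
\begin{equation}\label{unit}
x_i\in x_j^{\beta_i/\beta_j}\,V^\times\qquad\text{for }i\le j.
\end{equation}

\begin{lem}\label{der}
Let $x_i$ be one of the $d$ variables of $A$ and put $\partial=x_i\,\partial/\partial x_i$. Then $x_1\,\partial x_j/x_j\in V$ for all $j$, and $x_1\partial V\subset V$.
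\end{lem}

\begin{proof}
Put $\ell_j=\partial x_j/x_j$. We have $\ell_j\in\{0,1\}$ for $j\le n$, and (\ref{rec}) gives
\[
x_{j+n}\ell_{j+n}=(1+x_{j+n})(\ell_j-q_j\ell_{j+1}).
\]
By induction, $x_{n+1}x_{n+2}\cdots x_j\,\ell_j\in V$ for $j>n$. Since $\sum_{j>n}\beta_j<1$, the product $x_{n+1}\cdots x_j$ divides $x_1$ in $V$, by (\ref{unit}). This proves the first assertion. The second follows because $V$ is a localization of $A[x_{n+1},x_{n+2},\dots]$.
\end{proof}

\begin{prop}\label{valring}
Every non-zero element of $V$ has the form $x_j^au$ with $u\in V^\times$. Consequently $V$ is the ring of a valuation $\mu$ of $F$ with $\mu(x_j)=\beta_j$. Its value group is $\Z[1/p]$, and its residue field is $k$ in case (E) and $\mathbb F_p$ in case (M).
\end{prop}

\begin{proof}
By (\ref{unit}), it suffices to prove the first assertion.

\textbf{Case (E).} Up to a unit, a non-zero $f\in V$ is a polynomial in $x_j,\dots,x_{j+n-1}$ for all large $j$. Let $D_j$ be its total degree. Then $D_{j+1}\le(q_j+1)D_j$, while $\prod_{i<j}(q_i+1)\le2^jq_j^{1/2}$. Hence $D_j<q_j$ for large $j$.

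Fix such a $j$, and give $x_i$ the weight $\beta_i$. All exponents in $f$ are less than $q_j$, and $\beta_i/\beta_{i+1}$ is an integer at least $q_j$ for $i\ge j$. The monomials of $f$ therefore have distinct weights. By (\ref{unit}), $f$ is a unit times its monomial of least weight, and so a unit times a power of $x_{j+n-1}$.

\textbf{Case (M).} Let $V'$ be the ring of case (E) for $k=\mathbb F_p$. By (\ref{pres}) and induction, there is an isomorphism $V/pV\cong V'/x_1V'$ which respects all the $x_j$. An element $f\in V\setminus pV$ is thus congruent modulo $pV$ to some $x_j^au$ with $u\in V^\times$ and $a\beta_j<1$. By (\ref{unit}), $f$ is itself a unit times $x_j^a$.

It remains to show that $P=\bigcap_mp^mV$ is zero. By Lemma \ref{der}, the ideal $P\cap A$ is stable under all the $x_i\,\partial/\partial x_i$. It therefore generates a monomial ideal in $A\otimes\Q$. If $P\ne0$, then $P$ contains a non-zero integer times a monomial, and hence, by (\ref{unit}), a power of $p$. This is impossible, since $p$ is a non-zero non-unit of the domain $V$.
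\end{proof}

We need a substitute for the transcendence degree of a complete valued field $E\supset k$. In case (E) put $\delta(E)=\log_p[E:E^p]$. In case (M) let $\delta(E)$ be the dimension of the space of continuous derivations $E\to E$.

\begin{lem}\label{dim}
\begin{enumerate}
\item $\delta$ is unchanged by finite extensions.
\item If $k(u_1,\dots,u_m)$ is dense in $E$, then $\delta(E)\le m$.
\item $\delta(\wh F)=d$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (E), assertion 1 holds for all fields of characteristic $p$. For assertion 2, the field $E^p(u_1,\dots,u_m)$ is dense in $E$ and finite over the complete field $E^p$, so it equals $E$.

In case (M), let $E'/E$ be finite. A continuous derivation $E\to E'$ extends uniquely to $E'$. The extension is continuous, as one sees in a basis of $E'$ over $E$. This gives assertion 1. Assertion 2 holds because a continuous derivation is determined by its values on the $u_i$.

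By Lemma \ref{der} and Proposition \ref{valring}, each of the $d$ derivations $\partial=x_i\,\partial/\partial x_i$ satisfies $\mu(\partial f)\ge\mu(f)-1$ on $F$. They extend to linearly independent continuous derivations of $\wh F$. Hence $\delta(\wh F)\ge d$ in both cases, and assertion 2 gives equality.
\end{proof}

\begin{deft}
Let $E$ be a finite extension of $\wh F$. A \textbf{projection} of $E$ is a pair $(K,x)$, where $k\subset K\subset E$ is a subfield, $x\in E$ is transcendental over $\wh K$, and $E$ is finite over the closure of $K(x)$.
\end{deft}

\begin{prop}\label{proj}
\begin{enumerate}
\item Let $L$ be a finite extension of $F$, with any extension of $\mu$. Let $k\subset K\subset L$ satisfy $\operatorname{trdeg}(L/K)=1$, and let $x\in L$ be transcendental over $K$. Then $(K,x)$ is a projection of $\wh L$.
\item Assume that $n\ge3$, and let $(K,x)$ be a projection of $E$. Then the value group of $K$ has finite index in that of $E$, and the residue field extension of $E/K$ is finite.
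\end{enumerate}
\end{prop}

\begin{proof}
1. Since $L/K(x)$ is finite, $\wh L$ is finite over the closure of $K(x)$. The field $K$ is finite over some $k(u_1,\dots,u_{d-1})$. If $x$ were algebraic over $\wh K$, then $\wh L$ would be finite over the closure of $k(u_1,\dots,u_{d-1})$. This contradicts Lemma \ref{dim}.

2. The residue field of $E$ is finite over that of $k$, and hence over that of $K$. The value group of $E$ is contained in $\frac1m\Z[1/p]$ for some $m$, and every subgroup of $\Z[1/p]$ is cyclic or of finite index.

Suppose that the value group of $K$ is cyclic. In case (E), $\wh K$ is then finite over $k$ or over some $k((s))$. In case (M), it is finite over $\Q_p$. So $E$ is finite over the closure of $k(s,x)$ for some $s$, respectively over the closure of $\Q(x)$. In both cases Lemma \ref{dim} gives $n\le2$, a contradiction.
\end{proof}

\begin{rek}\label{formal}
Projections include those given by formal coordinates. Let $u_1,\dots,u_n$ be regular parameters of the formal completion of $R_j$, with $u_1=p$ in case (M). This completion maps to $\wh F$, and the images of the $u_i$ generate a dense subfield over $k$. Let $K$ be any field between $k(u_1,\dots,u_{n-1})$ and its closure. By Lemma \ref{dim}, $(K,u_n)$ is a projection of $\wh F$.
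\end{rek}

\section{The main results: limit key polynomials for all projections.}\label{main}

From now on $n\ge3$. Let $E$ be a finite extension of $\wh F$, and let $(\Omega,v)$ be a complete algebraically closed valued field containing $E$.

\begin{thm}\label{approx}
Let $(K,x)$ be a projection of $E$ and let $N\ge1$. There exists $a\in\Omega$, algebraic over $K$, such that $v(x-a)>v(x-b)$ for every $b\in\Omega$ of degree at most $N$ over $\wh K$.
\end{thm}

The proof needs a definition and three auxiliary results. Given $s\in\mathbb R$, let $B$ be the ring of series $\sum c_ih^i\in\Omega[[h]]$ with $v(c_i)+is\to\infty$. For $\tau\ge0$, consider the Gauss valuation
\[
w_\tau\Bigl(\sum c_ih^i\Bigr)=\min_i\,\bigl(v(c_i)+is+i\tau\bigr)
\]
on $B$. We have $w_\tau\ge w_0$, and $B$ is complete for $w_0$.

\begin{deft}
Let $\wh F\subset H\subset\Omega$ be a field. A \textbf{displacement} of $H$ is a $k$-algebra homomorphism $\sigma:H\to B$, for some $s$, such that
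\[
\sigma f-f\in hB\quad\text{and}\quad w_0(\sigma f-f)>v(f)\qquad\text{for all }f\in H^\times.
\]
Given a displacement, we put
\[
\rho_\tau(f)=w_\tau(\sigma f-f)-v(f)\in(0,\infty],\qquad m(\tau)=\inf_{j\ge1}\rho_\tau(x_j).
\]
\end{deft}

Note that $w_\tau(\sigma f)=v(f)$. The first auxiliary result says that the $x_j$ control the displacement of every element of bounded degree over $\wh F$.

\begin{lem}\label{transfer}
If $f\in H^\times$ has degree at most $M$ over $\wh F$, then $m(\tau)\le M\rho_\tau(f)$.
\end{lem}

\begin{proof}
The elements $c\in V$ with $w_\tau(\sigma c-c)\ge m(\tau)$ form a subring. It contains $k\cap V$ and all the $x_j$. Whenever it contains a unit of $V$, it contains its inverse. This subring is therefore $V$, and so $\rho_\tau(u)\ge m(\tau)$ for $u\in V^\times$.

The elements $c$ with $\rho_\tau(c)\ge m(\tau)$ form a multiplicative group. By Proposition \ref{valring} and continuity,
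\begin{equation}\label{coef}
w_\tau(\sigma c-c)\ge v(c)+m(\tau)\qquad\text{for all }c\in\wh F.
\end{equation}

Let $P(T)=\sum_ic_iT^i=\prod_{l=1}^{M'}(T-f_l)$ be the minimal polynomial of $f$ over $\wh F$. Since $\wh F$ is complete, all its roots have value $v(f)$, so $v(c_i)\ge(M'-i)v(f)$. We have $P(\sigma f)=\sum_i(c_i-\sigma c_i)(\sigma f)^i$, and (\ref{coef}) gives
\[
w_\tau(P(\sigma f))\ge M'v(f)+m(\tau).
\]
On the other hand, $\sigma f-f_l$ is the sum of the constant $f-f_l$ and the series $\sigma f-f$, which has no constant term. Hence $w_\tau(\sigma f-f_l)\le v(f)+\rho_\tau(f)$. Summing over $l$, we obtain $m(\tau)\le M'\rho_\tau(f)$.
\end{proof}

The next result is the reason for the choice of the relations (\ref{rec}).

\begin{prop}\label{slope}
Let $\sigma$ be a displacement and $I$ a positive integer. Then $m(\tau)\ge I\tau$ for some $\tau>0$.
\end{prop}

\begin{proof}
Put $u_j=\sigma x_j/x_j-1$, so that $u_j\in hB$ and $w_0(u_j)>0$. Put $c_j=x_j/(1+x_j)$, so that $v(c_j)=\beta_j$. Applying $\sigma$ to (\ref{rec}) and dividing by (\ref{rec}), we find
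\[
1+u_j=(1+u_{j+1})^{q_j}(1+c_{j+n}u_{j+n}).
\]
Since $q_j$ is a power of $p$ and $v(p)\ge1$, it follows that
\begin{equation}\label{urec}
u_j=u_{j+1}^{q_j}+c_{j+n}u_{j+n}\bigl(1+u_{j+1}^{q_j}\bigr)+z_j,\qquad w_0(z_j)\ge1.
\end{equation}
Suppose that $m(\tau)<I\tau$ for all $\tau>0$. Let $\lambda_j$ be the value under $w_0$ of the part of $u_j$ of degree at most $I$ in $h$. Thus $\lambda_j\ge w_0(u_j)>0$.

\textbf{Step 1: $\inf_j\lambda_j=0$.} For each $\tau>0$, some $u_j$ has a term $ch^i$ with $w_0(ch^i)+i\tau<I\tau$. As $w_0(ch^i)>0$, we get $i<I$ and $\lambda_j<I\tau$. This proves the claim. Since every $\lambda_j$ is positive, there is a residue class $J$ modulo $n$ along which $\liminf\lambda_j=0$.

\textbf{Step 2: $w_0(u_j)<2\beta_{j+n}$ for all $j\in J$ with $q_j>I$.} If $q_i>I$, then $u_{i+1}^{q_i}$ has no term of degree at most $I$. By (\ref{urec}) we then have
\[
\lambda_i=\beta_{i+n}+\lambda_{i+n},
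\]
provided that the right hand side is less than $1$. Now $\sum_{l\ge1}\beta_{j+ln}<2\beta_{j+n}<1$. By the choice of $J$, there is an $l\ge1$ with
\[
\beta_{j+n}+\beta_{j+2n}+\dots+\beta_{j+ln}+\lambda_{j+ln}<2\beta_{j+n}.
\]
By descending induction along the class $J$, the left hand side equals $\lambda_j$. This proves the claim.

\textbf{Step 3: descent to $u_1$.} Put $\theta_i=\beta_{i+n}/\beta_i$. Then $\theta_{i+1}/\theta_i=q_i/q_{i+n}\le1/2$. Take $j$ as in Step 2 and put $t=w_0(u_j)/\beta_j$. We have
\[
t<2\theta_j\le\theta_i\qquad\text{for all }i<j.
\]
We claim that $w_0(u_i)=t\beta_i$ for all $i\le j$. Suppose that this holds for $i+1$. Then
\[
w_0\bigl(u_{i+1}^{q_i}\bigr)=t\beta_i<\beta_{i+n}<1.
\]
The other two terms on the right of (\ref{urec}), taken with the index $i$, have value at least $\beta_{i+n}$. Hence $w_0(u_i)=t\beta_i$, as claimed.

In particular $w_0(u_1)=t<2\theta_j$. The index $j$ can be taken arbitrarily large, and $\theta_j\to0$. This contradicts $w_0(u_1)>0$.
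\end{proof}

To construct displacements we use the following theorem of Temkin \cite[Theorem 6.3.1]{Te}. Its counterpart for henselizations is due to Kuhlmann \cite{Ku}.

\begin{thm}\label{temkin}
Let $C$ be an algebraically closed field, complete for a non-trivial real valuation. Let $H$ be a complete immediate extension of $C$ which is finite over the closure of $C(x)$, for some $x\in H\setminus C$. Then $H$ is the closure of $C(y)$ for some $y\in H$.
\end{thm}

The displacement below is the Taylor expansion around a pseudo-limit, as in Kaplansky \cite{Kap}.

\begin{lem}\label{exist}
Let $C$, $H$ and $x$ be as in Theorem \ref{temkin}, with $k\subset C$ and $\wh F\subset H\subset\Omega$. Put $r=\sup_{a\in C}v(x-a)$. There exist a displacement $\sigma$ of $H$ which is the identity on $C$, and an integer $e\ge1$, such that
\[
w_\tau(\sigma x-x)\le r+e\tau\qquad\text{for all }\tau\ge0.
\]
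\end{lem}

\begin{proof}
Take $y$ as in Theorem \ref{temkin} and put $s=\sup_{b\in C}v(y-b)$. The numbers $r$ and $s$ are finite because $C$ is complete. The supremum $s$ is not attained because $H/C$ is immediate.

Define a $C$-algebra homomorphism $\sigma:C[y]\to B$ by $\sigma y=y+h$. For $b\in C$ we have
\[
\sigma(y-b)=(y-b)\Bigl(1+\frac h{y-b}\Bigr),\qquad w_0\Bigl(\frac h{y-b}\Bigr)>0.
\]
The series $1+u$ with $u\in hB$ and $w_0(u)>0$ form a group. Since $C$ is algebraically closed, $\sigma$ extends to $C(y)$, and $\sigma f/f$ lies in this group for every $f\ne0$. In particular $\sigma$ is an isometry. It extends by continuity to a displacement of $H$.

The ring $C[y]$ is dense in $H$. Indeed, given $b\in C$, choose $b'\in C$ with $v(y-b')>v(y-b)$; then $1/(y-b)$ is the sum of a convergent geometric series in $y-b'$. So there is a polynomial $g$ over $C$ with $v(x-g(y))>r$.

Suppose that $w_0(\sigma x-x)>r$. Then the polynomial $g(y+h)-g(y)$ in $h$ also has value greater than $r$ under $w_0$. Substitute $h=b-y$, where $b\in C$ and $v(y-b)$ is close enough to $s$. We obtain $v(g(b)-g(y))>r$, and hence $v(x-g(b))>r$. This contradicts the definition of $r$.

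Thus $\sigma x-x$ has a term $ch^e$ with $e\ge1$ and $w_0(ch^e)\le r$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Let $C\subset\Omega$ be the completion of the algebraic closure of $K$. It is algebraically closed and contains $\wh K$. Let $S\subset C$ be the set of elements of degree at most $N$ over $\wh K$. If the theorem is false, then
\begin{equation}\label{sup}
r:=\sup_{a\in C}v(x-a)=\sup_{b\in S}v(x-b).
\end{equation}

We first show that $r$ is finite. Take $b\in S$ with $v(x-b)\ge v(x)$. Let $f$ be its minimal polynomial over $\wh K$, scaled so that the least value of a coefficient is $0$. Then
\[
v(f(x))=v(f(x)-f(b))\ge v(x-b)+N\min\{0,v(x)\}.
\]
The left hand side is bounded above independently of $b$. Indeed, $x$ is transcendental over the complete field $\wh K$, and all norms on the space of polynomials of degree at most $N$ over $\wh K$ are equivalent. Hence $r<\infty$, and $x\notin C$.

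Let $H$ be the closure of the compositum $EC$. It is finite over the closure of $C(x)$. It is also the completion of an algebraic extension of $E$. By Proposition \ref{proj}(2), the valuation of $C$ is non-trivial and $H/C$ is immediate. Take $\sigma$ and $e$ as in Lemma \ref{exist}.

For $b\in S$, the element $x-b$ has degree at most $M=N[E:\wh F]$ over $\wh F$. Since $\sigma b=b$, Lemma \ref{transfer} gives
\[
m(\tau)\le M\rho_\tau(x-b)\le M\bigl(r+e\tau-v(x-b)\bigr).
\]
By (\ref{sup}), $m(\tau)\le Me\tau$ for all $\tau>0$. This contradicts Proposition \ref{slope} with $I=Me+1$.
\end{proof}

\begin{thm}\label{limit}
Let $(K,x)$ be a projection of a finite extension of $\wh F$. Every complete system of key polynomials for the induced valuation of $K[x]$ contains infinitely many limit key polynomials, of unbounded degrees. In particular, a complete set in the sense of \cite{HOS} has order type at least $\omega\times\omega$.
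\end{thm}

\begin{proof}
By Lemma \ref{roots} and Theorem \ref{approx}, the degrees of the key polynomials are unbounded. By Proposition \ref{proj}(2), Lemma \ref{ordinary} applies. So all but finitely many of these degrees begin with a limit key polynomial. Finally, a well ordered set with infinitely many limit elements has order type at least $\omega\times\omega$.
\end{proof}

\begin{thm}\label{geom}
Let $R$ be the local ring at a closed point of a scheme which is smooth over a perfect field $k$ of characteristic $p>0$, or smooth over $\Z$, in which case we put $k=\Q$. Assume that $\dim R\ge3$. There is a rank 1 valuation $\mu$ of the fraction field of $R$, dominating $R$, with the following property.

Let $L$ be a finite extension of that field, with any extension of $\mu$. Let $k\subset K\subset L$ satisfy $\operatorname{trdeg}(L/K)=1$, and let $x\in L$ be transcendental over $K$. Then the conclusions of Theorems \ref{approx} and \ref{limit} hold for $(K,x)$.
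\end{thm}

\begin{proof}
Choose regular parameters $x_1,\dots,x_n$ of $R$. Over $\Z$, take $x_1=p$, the residue characteristic. This choice gives a flat local homomorphism $R_1\to R$, and the fraction field $F'$ of $R$ is finite over $F$.

By flatness, $R\otimes_{R_1}V$ is a subring of $R\otimes_{R_1}F=F'$. It has a prime ideal lying over the maximal ideals of both $R$ and $V$. A valuation ring of $F'$ which dominates the localization at this prime dominates $R$ and $V$. Its valuation extends that of Proposition \ref{valring}, and so has rank 1.

Every $L$ as in the statement is finite over $F$. By Proposition \ref{proj}(1), $(K,x)$ is a projection of $\wh L$.
\end{proof}

\begin{cor}
Let $X$ be an integral variety of dimension at least $3$ over a perfect field of characteristic $p>0$. Every closed point of $X$, singular or not, is the center of a valuation with the property of Theorem \ref{geom}.
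\end{cor}

\begin{proof}
The normalized blow-up of the point is smooth in codimension one. Apply Theorem \ref{geom} at a smooth closed point lying on its exceptional divisor.
\end{proof}

The next consequence says that Kaplansky's description of immediate transcendental extensions \cite{Kap} applies to none of these projections.

\begin{cor}
In the situation of Theorem \ref{geom}, $x$ is never a pseudo-limit of a pseudo-Cauchy sequence of transcendental type in $K$.
\end{cor}

\begin{proof}
By Theorem \ref{approx} with $N=1$, some algebraic element $a$ is closer to $x$ than every element of $K$. Then $a$ is also a pseudo-limit of the sequence, which is therefore of algebraic type.
\end{proof}

\section{Examples.}\label{examples}

\begin{exam}\label{ex1}
In general, the number of limit key polynomials depends on the projection. In Mahboub's example \cite[\S5]{Mah}, $K=k(y,z)$ and the valuation of $K[x]$ is obtained by giving the value $p$ to the limit key polynomial $f=x^p-y^2-z$. The field $K(x)$ is finite over $K(f)$, and on $K[f]$ the valuation is
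\[
\sum_ja_jf^j\longmapsto\min_j\,\bigl(\nu(a_j)+jp\bigr).
\]
So the pair $(K,f)$ needs only the key polynomial $f$.
\end{exam}

\begin{exam}
The conclusion of Theorem \ref{limit} is not forced by the value group and the residue field. Let $K=\mathbb F_p(x_1,x_2)$ carry the valuation of Proposition \ref{valring} with $n=2$. Since $K$ is countable and $\wh K$ is not, there is an $x\in\wh K$ of positive value which is transcendental over $K$.

The resulting valuation of $\mathbb F_p(x_1,x_2,x)$ is centered at the origin, with value group $\Z[1/p]$ and residue field $\mathbb F_p$. Since $x$ is a limit of elements of $K$, it has a complete system of key polynomials of degree $1$.
\end{exam}

\begin{exam}
The smallest case of our construction has this same value group and residue field. Take $k=\mathbb F_p$ and $n=3$. The relations (\ref{rec}) begin
\[
x_1=x_2^{p^3}(1+x_4),\qquad x_2=x_3^{p^9}(1+x_5),\qquad x_3=x_4^{p^{27}}(1+x_6),
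\]
and the values of $x_1,x_2,x_3,x_4$ are $1,\ p^{-3},\ p^{-12},\ p^{-39}$. The valuation $\mu$ and its restriction to $K=k(x_1,x_2)$ are centered at the origins of $\mathbb A^3_k$ and $\mathbb A^2_k$. By Theorem \ref{limit}, $K[x_3]$ needs infinitely many limit key polynomials. The same is true for every other projection of every finite extension of $k(x_1,x_2,x_3)$.

Putting $x_1=p$ in the same relations gives a valuation of $\Q(x_2,x_3)$ with the same property, centered at the ideal $(p,x_2,x_3)$ of $\Z[x_2,x_3]$.
\end{exam}

\begin{thebibliography}{99}

\bibitem{AGNR} M. Alberich-Carrami\~nana, J. Gu\`ardia, E. Nart and J. Ro\'e, {\em Valuations with an infinite limit-depth}, preprint (2022).

\bibitem{HOS} F. J. Herrera Govantes, M. A. Olalla Acosta and M. Spivakovsky, {\em Valuations in algebraic field extensions}, J. Algebra 312 (2007), 1033--1074.

\bibitem{Kap} I. Kaplansky, {\em Maximal fields with valuations}, Duke Math. J. 9 (1942), 303--321.

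\bibitem{Ku} F.-V. Kuhlmann, {\em Elimination of ramification II: Henselian rationality}, Israel J. Math. 234 (2019), 927--958.

\bibitem{ML} S. MacLane, {\em A construction for absolute values in polynomial rings}, Trans. Amer. Math. Soc. 40 (1936), 363--395.

\bibitem{Mah} W. Mahboub, {\em Key polynomials}, J. Pure Appl. Algebra 217 (2013), 989--1006. References are to the arXiv version.

\bibitem{Nov} J. Novacoski, {\em Key polynomials and minimal pairs}, J. Algebra 523 (2019), 1--14.

\bibitem{PS} A. Perry and S. Schreieder, {\em Resolution of singularities in large characteristic}, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem{SS} J.-C. San Saturnino, {\em Defect of an extension, key polynomials and local uniformization}, J. Algebra 481 (2017), 91--119.

\bibitem{Te} M. Temkin, {\em Stable modification of relative curves}, J. Algebraic Geom. 19 (2010), 603--677.

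\bibitem{V} M. Vaqui\'e, {\em Extension d'une valuation}, Trans. Amer. Math. Soc. 359 (2007), 3439--3481.

\bibitem{V1} M. Vaqui\'e, {\em Famille admissible de valuations et d\'efaut d'une extension}, J. Algebra 311 (2007), 859--876.

\bibitem{Z} O. Zariski, {\em The reduction of the singularities of an algebraic surface}, Ann. of Math. 40 (1939), 639--689.

\end{thebibliography}
\end{document}
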